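\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Penalising stable L\'evy paths by self-repulsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

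\begin{abstract}
The normalized laws of a symmetric stable L\'evy process of index $0<\alpha<1$
are shown to converge in the long-time limit for every self-repulsive weight of finite range,
in every dimension. The same holds for random walks with the corresponding tails.
No small parameter is needed, and dimensions below the upper critical one are included.
In particular, the infinite self-avoiding L\'evy flight exists, and so does
Edwards' measure on an infinite time horizon for $2/3<\alpha<1$ on the line.
The limit is characterised as the only probability measure dominated by the critically normalized weight.
\end{abstract}

\section{Introduction}

Roynette, Vallois and Yor \cite{RVY} studied, under the name of {\em penalisation},
the long-time limits of Wiener measure weighted by a functional of the path.
Najnudel, Roynette and Yor \cite{NRY} described many of these limits by a single measure,
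and Yano, Yano and Yor \cite{YYY} did likewise for symmetric stable processes of index $1<\alpha\le2$;
see \cite{TY} and \cite{Iba} for more general L\'evy processes.
The local time and Feynman--Kac weights of these papers express the interaction of the path
with a fixed part of the space.

Much less is known for the weights of polymer theory, which express the interaction of the path with itself.
Najnudel \cite{N} asked whether Edwards' polymer measure can be defined on an infinite time horizon,
and constructed it for one-dimensional Brownian motion from the Ray--Knight theorems.
The discrete form of the question is the existence of the {\em infinite self-avoiding walk}.
It was settled in high dimensions by Lawler \cite{La} and for $d\ge5$ by Hara and Slade \cite{HS},
with the lace expansion. In a half-space it was settled by Lawler, Schramm and Werner \cite{LSW},
with Kesten's renewal structure for bridges \cite{K}.
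For steps of stable type the upper critical dimension is $2\alpha$.
Above it the lace expansion applies to spread-out models (\cite{He}, \cite{CS}).
Slightly below it, Slade \cite{S} proved that the critical exponents are not those of the free walk.
The three tools just mentioned do not apply in the whole space when $d\le2\alpha<2$,
and there the existence of the limit seems to have been open.

Our aim is to solve this problem for all $0<\alpha<1$, all $d\ge1$ and all repulsive weights of finite range.

Let $E$ be $\bR^d$ or $\bZ^d$, with Lebesgue or counting measure $\d x$.
Let $\Pi(\d x)=\pi(x)\d x$ be a measure on $E\setminus\{0\}$ such that
\begin{align}
c|x|^{-d-\alpha}\le\pi(x)\le C|x|^{-d-\alpha},\qquad 0<\alpha<1.
\label{eq: tail}
\end{align}
Write $(X_t)$ for the coordinate process on the space of c\`adl\`ag paths
and $(\cF_t)$ for its natural filtration, not completed.
We treat two kinds of law $P$, with $X_0=0$, at the same time.
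\begin{quote}
{\bf (C)} $X$ is the L\'evy process with L\'evy measure $\Pi$ which is the sum of its jumps.
The time set is $\bT=(0,\infty)$. The main example is the isotropic stable process.
\\
{\bf (D)} $E=\bZ^d$, $\Pi$ is a probability measure, and $X_t=S_{\lfloor t\rfloor}$ for a random walk $S$
with step law $\Pi$. The time set is $\bT=\{1,2,\ldots\}$.
\end{quote}

A {\em finite path} of lifetime $t\in\bT$ is a c\`adl\`ag path $\gamma=(\gamma_s:0\le s<t)$
with $\gamma_0=0$ and with an endpoint $e(\gamma)=\gamma_{t-}$. We set $X^{(t)}=(X_s:0\le s<t)$.
The path $\gamma\bullet_x\gamma'$ follows $\gamma$, jumps by $x$, and then follows $e(\gamma)+x+\gamma'$.
For a measurable functional $\Gamma$ of finite paths with values in $[0,\infty)$, set
\begin{align}
\Gamma_t=\Gamma(X^{(t)}),\qquad Z_t=P[\Gamma_t],\qquad Q_t=\frac{\Gamma_t\cdot P}{Z_t}.
\end{align}
Here $P[F]$ is the expectation of $F$, and $F\cdot P$ is the measure with density $F$.
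We call $\Gamma$ a {\em repulsive weight} if it has the following properties.
\begin{quote}
{\bf (W0)} $Z_t\to1$ as $t\to0+$ in case (C), and $Z_1>0$ in case (D).
\\
{\bf (W1)} $\Gamma(\gamma\bullet_x\gamma')\le\Gamma(\gamma)\Gamma(\gamma')$ for all $\gamma,\gamma'$ and $x\in E$.
\\
{\bf (W2)} For some $a\ge1$, equality holds in (W1) whenever
the ranges of $\gamma$ and $e(\gamma)+x+\gamma'$ are at distance greater than $a$.
\end{quote}
Self-avoidance, Edwards' weight, non-negative pair potentials of bounded support
and upper bounds on occupation times are examples (Section \ref{sec: weights}).
Following \cite{YYY}, we divide the problem in two.

\begin{quote}
{\bf Question.} Let $\Gamma$ be a repulsive weight.
\\
{\bf (Q1)} Is there a probability measure $P^\Gamma$ such that $Q_t\to P^\Gamma$ on each $\cF_s$ as $t\to\infty$?
\\
{\bf (Q2)} If so, which property singles out $P^\Gamma$?
\end{quote}

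The answer to (Q1) is always yes, with convergence in total variation on each $\cF_s$
(Theorem \ref{thm: penal}). On the way we prove that
\begin{align}
Z_{t+s}/Z_t\ \stackrel{t\to\infty}{\longrightarrow}\ \e^{-\lambda s},\qquad s\in\bT,
\end{align}
for some $\lambda\in\bR$ (Theorem \ref{thm: ratio}).
The answer to (Q2) is that $P^\Gamma$ is the {\em only} probability measure $Q$ such that
\begin{align}
Q|_{\cF_s}\le \e^{\lambda s}\Gamma_s\cdot P|_{\cF_s}\qquad\text{for all } s\in\bT
\label{eq: dom}
\end{align}
(Theorem \ref{thm: char}).
For $d=1$ and $1/2<\alpha<1$, these are results below the upper critical dimension,
valid at any strength of the repulsion.

The proof rests on a random clock.
Let $D(\gamma)$ be the diameter of the range of $\gamma$, and let $D_t=D(X^{(t)})$.
For large $K$, consider the time of the first {\em giant jump},
\begin{align}
\tau_K=\inf\{t>0:\ |\Delta X_t|>K(1+D_t)\}.
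\label{eq: tau}
\end{align}
After such a jump the path is unlikely to come near its past, so that it almost starts afresh.
We deduce that
\begin{align}
\sP_K:=\e^{\lambda\tau_K}\Gamma_{\tau_K}1_{\{\tau_K<\infty\}}\cdot P
\label{eq: PK}
\end{align}
has total mass at most $1+O(K^{\alpha-d})$.
On the other hand, $\tau_K$ is tight under the measures $Q_t$,
and up to that time $Q_t$ is asymptotically dominated by $\sP_K$.
Hence $Q_t$ is close to $\sP_K$, which does not depend on $t$.
It also follows that the mass of $\sP_K$ tends to one.
This is an asymptotic substitute for Kesten's identity for irreducible bridges,
and we use it much as that identity is used in \cite{LSW}.

The main difficulty is to show, for each fixed $t$ and with no information on the regularity of $Z_t$,
that the path leaves enough empty space under $Q_t$. We obtain this from the inequality
\begin{align}
\int_0^t P[\Gamma_u;D_u\le R]\,Z_{t-u}\,\d u\le CR^\alpha Z_t,\qquad R\ge1,
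\end{align}
which we prove by a self-improving estimate (Theorem \ref{thm: conv}).
That $\alpha<1$ allows non-perturbative arguments is known for long-range percolation
from the work of Hutchcroft \cite{Hu}.
We use this assumption in an essential way, through \eqref{eq: var} below.
The case $1\le\alpha<2$, which includes the non-Brownian indices of \cite{YYY}, is not settled here.

Section \ref{sec: prel} collects the facts we need about the free process.
Section \ref{sec: weights} gives examples and first properties of repulsive weights.
The convolution inequality is proved in Section \ref{sec: conv},
and the first giant jump is studied in Section \ref{sec: giant}.
Section \ref{sec: ratio} contains the ratio limit theorem.
In Section \ref{sec: penal} we answer (Q1) and (Q2) and describe the limit measure.

\section{Preliminaries about the free process}\label{sec: prel}

\noindent{\bf 1).}
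We divide the space by $a$, so that (W2) holds with $a=1$; the lattice is rescaled accordingly.
We write $|B|$ for the measure of $B\subset E$, and $B_R=\{x\in E:|x|\le R\}$.
Any ball of radius $r\ge1$ has measure at most $Cr^d$, and $|B_R\setminus B_{R/2}|\ge cR^d$ for $R\ge2$.
The positive constants $c,C$ may change from line to line.
Outside the examples, they depend only on $d$, $\alpha$, $a$, the constants in \eqref{eq: tail}, and their subscripts.

Set $\bar\Pi(r)=\Pi(|x|>r)$, so that $cr^{-\alpha}\le\bar\Pi(r)\le Cr^{-\alpha}$ for $r\ge1$.
Since $\alpha<1$,
\begin{align}
\int\Big(1\wedge\frac{|x|}{r}\Big)\Pi(\d x)\le Cr^{-\alpha},\qquad r>0.
\label{eq: var}
\end{align}

\noindent{\bf 2).}
Integrals over lifetimes are taken on $\bT$, with Lebesgue measure in case (C) and counting measure in case (D).
The symbol $\int_s^t$ refers to the open interval, and $f*g(t)=\int_0^tf(u)g(t-u)\d u$.
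Sums over time run over the jump times of the path.
Let $P^{(t)}$ be the law of $X^{(t)}$. For non-negative measurable $F$,
\begin{align}
\begin{split}
&P\Big[\sum_{u<t}F\big(X^{(u)},\Delta X_u,(X_{u+s}-X_u:s<t-u)\big)\Big]\\
&\qquad=\int_0^t\d u\int P^{(u)}(\d\gamma)\,\Pi(\d x)\,P^{(t-u)}(\d\gamma')\,F(\gamma,x,\gamma').
\end{split}
\label{eq: cut}
\end{align}
In case (C) this is the Mecke formula for the Poisson process of jumps (see \cite[Chapter 4]{LP}).
In case (D) it is the independence of the steps.
By iteration, a sum over $k$ jump times $u_1<\cdots<u_k$ becomes an integral over $k$ jumps
and $k+1$ independent pieces whose lifetimes add up to $t$.
We refer to this as {\em cutting} the path at these jumps.

\medskip\noindent{\bf 3).}
The path has bounded variation and is the sum of its jumps.
The same is then true of $\phi(X)-\phi(0)$ for every Lipschitz function $\phi$.
Also,
\begin{align}
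1_{\{D_t>R\}}\le\sum_{u<t}\Big(1\wedge\frac{|\Delta X_u|}{R}\Big)1_{\{D_u\le R\}}.
\label{eq: exit}
\end{align}
Indeed, let $\sigma$ be the first time at which $X([0,\sigma])$ has diameter at least $R$.
If $D_t>R$, then $\sigma<t$, $D_\sigma\le R$ and $\sum_{u\le\sigma}|\Delta X_u|\ge R$.

For a finite path $\gamma$ and $1\le r\le R$, let $W_r(\gamma)$ be the set of points of $E$
at distance at most $r$ from the range of $\gamma$, and set
\begin{align}
N_{r,R}(\gamma)=\sum_u\Big(1\wedge\frac{|\Delta\gamma_u|}{r}\Big)1_{\{|\gamma_u|\le R\}}.
\end{align}
Under $P^{(t)}$ or $Q_t$, such functionals are evaluated at $X^{(t)}$.

\begin{Lem}\label{lem: sausage}
Almost surely, $|W_r\cap B_R|\le Cr^d(1+N_{r,3R})$.
\end{Lem}

\begin{proof}
Let $\phi_z(y)=1\wedge(2-|y-z|/r)_+$. Then
\begin{align}
\phi_z(X_u)-\phi_z(X_{u-})\le\Big(1\wedge\frac{|\Delta X_u|}{r}\Big)1_{\{|X_u-z|\le2r\}}.
\label{eq: enter}
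\end{align}
If $z\in W_r$ and $|z|>2r$, then $\phi_z(X)$ starts from $0$ and has supremum $1$.
So the right-hand sides of \eqref{eq: enter} add up to at least $1$.
Now integrate over $z\in B_R$.
\end{proof}

\section{Repulsive weights}\label{sec: weights}

\subsection{Examples}

We shall use (W1) and (W2) only when $X^{(t)}$ is cut at a fixed time or at its jump times.
It is enough that they hold almost surely in these two situations, for each $t$.
Repeated cuts are then justified by \eqref{eq: cut}.

\begin{Ex}[Self-avoiding L\'evy flight]\label{ex: saw}
In case (D), let $\Gamma_n$ be the indicator that $S_0,\ldots,S_{n-1}$ are distinct.
Then $Q_n$ is the law of the long-range self-avoiding walk.
One may also give a factor $\e^{-\beta}$, $\beta>0$, to each self-intersection.
\end{Ex}

\begin{Ex}[Pair potentials]\label{ex: pair}
In case (C), let $V\ge0$ be bounded and measurable with bounded support, and set
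\begin{align}
\Gamma_t=\exp\Big\{-\iint_{0<u<v<t}V(X_v-X_u)\,\d u\,\d v\Big\}.
\end{align}
For $E=\bZ^d$ and $V=\beta1_{\{0\}}$ this includes the weakly self-avoiding walk of \cite{S}.
\end{Ex}

\begin{Ex}[Bounded occupation]
In case (C), let $\Gamma_t$ be the indicator that $X^{(t)}$ spends at most one unit of time
in every ball of radius one. This is an analogue of the conditioning studied for Brownian motion in \cite{BB}.
\end{Ex}

\begin{Ex}[Edwards' model]\label{ex: edw}
Let $X$ be the symmetric stable process on $\bR$ with $2/3<\alpha<1$.
Let $\varphi$ be a smooth even probability density supported in $[-1,1]$,
let $\varphi_\eps=\eps^{-1}\varphi(\cdot/\eps)$, and set
\begin{align}
H^\eps_t=\iint_{0<u<v<t}\varphi_\eps(X_v-X_u)\,\d u\,\d v-t\int_0^\infty P[\varphi_\eps(X_u)]\,\d u.
\end{align}
As $\eps\to0+$, $H^\eps_t$ converges in $L^2$ to a limit $H_t$,
the renormalized self-intersection local time.
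For every $\beta>0$, $\Gamma_t=\e^{-\beta H_t}$ is a repulsive weight, and $Q_t$ is Edwards' measure.

To check this, we recall Varadhan's argument (\cite{V}; see \cite{BCR} for stable processes).
The mean of $H^\eps_t$ is $-\int_0^\infty(u\wedge t)P[\varphi_\eps(X_u)]\d u$,
which tends to $-ct^{2-1/\alpha}$.
Divide the triangle $\{0<u<v<t\}$ into $2^{n-1}$ squares of side $2^{-n}t$, for $n\ge1$.
For fixed $n$, the integrals $I$ over these squares are independent and non-negative.
They converge in $L^2$ to mutual intersection local times,
and $P[I^2]\le C(2^{-n}t)^{4-2/\alpha}$ uniformly in $\eps$.
Since $4-2/\alpha>1$, the centred sums converge in $L^2$, locally uniformly in $t$ by scaling.
The bound $P[\e^{-\theta(I-P[I])}]\le\e^{\theta^2P[I^2]/2}$ for $\theta>0$ and H\"older's inequality give
\begin{align}
1\le P[\e^{-\beta(H_t-P[H_t])}]\le\exp(C\beta^2t^{4-2/\alpha}),
\end{align}
which proves (W0).
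The subtracted term is linear in $t$, so $\e^{-\beta H^\eps}$ satisfies (W1) and (W2) for $\eps\le1$.
Define $H$ as the limit along a sequence $\eps_n$ which decreases fast enough
for almost sure convergence at each $t$.
By \eqref{eq: cut}, there is then also convergence for the two pieces at every jump time, almost surely.
So (W1) and (W2) pass to the limit in the almost sure sense above.
\end{Ex}

\subsection{The critical normalization}

From now on $\Gamma$ is an arbitrary repulsive weight.

\begin{Prop}\label{prop: lambda}
The limit $\lambda=-\lim_{t\to\infty}t^{-1}\log Z_t$ exists and is finite,
and $Z_t\ge\e^{-\lambda t}$ for all $t\in\bT$.
\end{Prop}

\begin{proof}
By (W1) we have $Z_{s+t}\le Z_sZ_t$, and so $Z$ is bounded on bounded sets by (W0).
In view of Fekete's lemma, it suffices to show that $\int_0^\infty\e^{qt}Z_t\d t=\infty$ for some $q$.
Choose $R\ge1$ such that $m(q)=\int_0^\infty\e^{qt}P[\Gamma_t;D_t\le R]\d t$ is positive.
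Then $m(q)\to\infty$ as $q\to\infty$.
Join $n+1$ paths of diameter at most $R$ by jumps whose first coordinate exceeds $3R$.
Each piece is at distance greater than $1$ from all the earlier ones,
and the joining jumps are the only ones larger than $R$. By \eqref{eq: cut} and (W2),
\begin{align}
\int_0^\infty\e^{qt}Z_t\,\d t\ge\sum_{n\ge0}m(q)^{n+1}\Pi(x_1>3R)^n.
\end{align}
The sum diverges for large $q$.
\end{proof}

Set $w_t=\e^{\lambda t}\Gamma_t$. For a non-negative functional or an event $F$ of finite paths, set
\begin{align}
\zeta[F](t)=P[w_tF(X^{(t)})],\qquad \zeta=\zeta[1],\qquad\zeta_R=\zeta[D\le R].
\end{align}
Thus $\zeta[F](t)=\zeta(t)Q_t[F]$. With $\zeta^*(t)=\sup_{s\le t}\zeta(s)$, we have
\begin{align}
\zeta\ge1,\qquad\zeta(s+t)\le\zeta(s)\zeta(t),\qquad\zeta^*(t)=\e^{o(t)}\quad(t\to\infty).
\label{eq: zeta}
\end{align}
Write $\rho_t(u)=\zeta(t-u)/\zeta(t)$ for $u<t$. Applying (W1) at a fixed time gives
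\begin{align}
Q_t|_{\cF_s}\le\rho_t(s)\,w_s\cdot P|_{\cF_s},\qquad s<t.
\label{eq: fixed}
\end{align}
For $h(\gamma,x)\ge0$, put $\Pi h(\gamma)=\int h(\gamma,x)\Pi(\d x)$. Then (W1) and \eqref{eq: cut} give
\begin{align}
Q_t\Big[\sum_{u<t}h(X^{(u)},\Delta X_u)\Big]\le\int_0^t\zeta[\Pi h](u)\,\rho_t(u)\,\d u.
\label{eq: cutQ}
\end{align}
In particular, by \eqref{eq: var} and \eqref{eq: exit},
\begin{align}
\zeta-\zeta_R\le CR^{-\alpha}\,\zeta*\zeta.
\label{eq: large}
\end{align}

\section{A convolution inequality for the partition function}\label{sec: conv}

\subsection{The inequality}

\begin{Thm}\label{thm: conv}
For all $R\ge1$ and $t\in\bT$,
\begin{align}
\zeta_R*\zeta(t)\le CR^\alpha\zeta(t).
\label{eq: conv}
\end{align}
\end{Thm}

In words, a piece of diameter $R$ can be attached to the beginning of a long path
for the price of one jump of size $R$. We prepare three lemmas.
All inequalities between functions on $\bT$ hold at every point.
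Set $\Phi_R=R^{-\alpha}\zeta_R$.

\begin{Lem}[Gluing]\label{lem: glue}
For $1\le R_1\le\cdots\le R_p$,
\begin{align}
\Phi_{R_1}*\cdots*\Phi_{R_p}\le C_p\,(R_p/R_1)^\alpha\,\Phi_{8^{p-1}R_p}.
\end{align}
\end{Lem}

\begin{proof}
Let $R\ge1$. Join two paths of diameter at most $R$ by a jump $x$ with $3R<|x|\le6R$.
The two parts are at distance greater than $1$, the result has diameter at most $8R$,
and $x$ is its only jump larger than $R$.
Hence \eqref{eq: cut} and (W2) give $\zeta_R*\zeta_R\le CR^\alpha\zeta_{8R}$.
Since $\zeta_R$ increases with $R$,
\begin{align}
\zeta_{8^{j-1}R_j}*\zeta_{R_{j+1}}\le C_jR_{j+1}^\alpha\,\zeta_{8^jR_{j+1}}.
\end{align}
By induction, $\zeta_{R_1}*\cdots*\zeta_{R_p}\le C_p(R_2\cdots R_p)^\alpha\zeta_{8^{p-1}R_p}$,
which is the assertion.
\end{proof}

It will be important that the exponent of $R_p/R_1$ does not grow with $p$.

\begin{Lem}[Spreading of the endpoint]\label{lem: spread}
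There is a constant $b\ge2$ such that, for $1\le R\le L$ and $y\in E$,
\begin{align}
\zeta[L<D\le2L,\ |e-y|\le R]\le C(R/L)^d\,\zeta_{bL}.
\end{align}
\end{Lem}

\begin{proof}
Fix an integer $m$ with $m(1-\alpha)>d$.
On the event in question, all jumps have size at most $2L$, and
\begin{align}
1\le L^{-m}\Big(\sum_u|\Delta X_u|\Big)^m
\le m!\,L^{-m}\sum_{k=1}^m\ \sum_{\substack{m_1+\cdots+m_k=m\\ m_i\ge1}}\
\sum_{u_1<\cdots<u_k}\ \prod_{i=1}^k|\Delta X_{u_i}|^{m_i}.
\end{align}
Fix $k$ and $m_1,\ldots,m_k$, cut at $u_1,\ldots,u_k$, and apply (W1).
The $k+1$ pieces have diameter at most $2L$.
Given the pieces, the sum $x_1+\cdots+x_k$ of the jumps must lie in a given ball of radius $R$.

Suppose that the largest $|x_i|$ lies in $(\ell/2,\ell]$, where $\ell=2^{1-j}L$ and $j\ge0$.
Integration over this jump, with the others fixed, gives at most $C\ell^{m_i-d-\alpha}R^d$.
For each of the other jumps we use $\int_{|x|\le\ell}|x|^n\Pi(\d x)\le C\ell^{n-\alpha}$, $n\ge1$.
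Since $m-k\alpha-d>0$, the whole integral over the jumps is at most
\begin{align}
CL^{-m}\sum_\ell\ell^{m-k\alpha-d}R^d\le C(R/L)^dL^{-k\alpha}.
\end{align}
The pieces contribute the $(k+1)$-fold convolution of $\zeta_{2L}$.
By Lemma \ref{lem: glue} this is at most $CL^{k\alpha}\zeta_{bL}$, with $b=2\cdot8^m$.
\end{proof}

For $T\in\bT$, let
\begin{align}
A=A(T)=1\vee\sup_{R\ge1}\ \sup_{t\le T}\ \frac{\Phi_R*\zeta(t)}{\zeta(t)}.
\end{align}
This is finite, because $\Phi_R\le\zeta$ and $1\le\zeta\le\zeta^*(T)$ up to time $T$.
We must bound it independently of $T$.

\begin{Lem}\label{lem: moments}
Let $1\le r\le R$, and let $J\ge0$ and $p\ge1$ be integers.
Write $N_{r,R}=N'+N''$, where $N'$ is the contribution of the jump times $u$ with $D_u\le2^{J+1}R$.
Then, for $t\le T$,
\begin{align}
Q_t[N'']\le CA\,(R/r)^\alpha\,2^{-J(d-\alpha)},\qquad
Q_t[(N')^p]\le C_pA\,(R/r)^{\alpha p}\,2^{\alpha J}.
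\end{align}
\end{Lem}

\begin{proof}
Let $I_0=[0,2R]$ and $I_j=(2^jR,2^{j+1}R]$ for $j\ge1$, and set
\begin{align}
k_j=\int\Pi(\d x)\Big(1\wedge\frac{|x|}{r}\Big)\,\zeta[D\in I_j,\ |e+x|\le2R].
\end{align}
By \eqref{eq: var} and, for $j\ge1$, Lemma \ref{lem: spread},
\begin{align}
k_j\le Cr^{-\alpha}2^{-jd}\zeta_{b2^jR}\le C(R/r)^\alpha\,2^{-j(d-\alpha)}\,\Phi_{b2^jR}.
\label{eq: kj}
\end{align}
By \eqref{eq: cutQ} we have $\zeta[N'']\le\sum_{j>J}k_j*\zeta$.
The first bound follows from the definition of $A$.

Next write $N'=\sum_ua_u$, where $0\le a_u\le1$. Then
\begin{align}
(N')^p\le C_p\sum_{i=1}^p\Sigma_i,\qquad\Sigma_i=\sum_{u_1<\cdots<u_i}a_{u_1}\cdots a_{u_i}.
\end{align}
For a non-zero term of $\Sigma_i$, cut at $u_1,\ldots,u_i$.
The first $i$ pieces are parts of $X^{(u_i)}$, so their diameters are at most $2^{J+1}R$.
Each of them, together with the jump that follows it, leads from $B_R$ to $B_R$. Hence
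\begin{align}
\zeta[\Sigma_i]\le\sum_{0\le j_1,\ldots,j_i\le J}k_{j_1}*\cdots*k_{j_i}*\zeta.
\end{align}
Insert \eqref{eq: kj}. By Lemma \ref{lem: glue}, each resulting convolution of $i$ functions $\Phi$
is at most $C_p2^{\alpha J}\Phi_L$ for some $L\ge1$.
Moreover $\Phi_L*\zeta\le A\zeta$ up to time $T$, and $\sum_j2^{-j(d-\alpha)}<\infty$.
Thus $Q_t[\Sigma_i]\le C_pA(R/r)^{\alpha i}2^{\alpha J}$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: conv}]
Fix $T$ and $L\ge1$, and put $r=2L$ and $R=Ar$.
Apply Lemma \ref{lem: moments} to $N=N_{r,3R}$,
with $J$ the least integer such that $2^{J(d-\alpha)}\ge A^2$.
Let $\theta=(1+\alpha)/2$. Markov's inequality gives, for $t\le T$,
\begin{align}
Q_t(N>A^\theta)\le CA^{-\theta}+C_pA^{1+\frac{2\alpha}{d-\alpha}-p(\theta-\alpha)}.
\end{align}
Fix $p$, depending only on $d$ and $\alpha$, so that the last exponent is negative.
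On $\{N\le A^\theta\}$, Lemma \ref{lem: sausage} gives $|W_r\cap B_R|\le CR^dA^{\theta-d}$, and $\theta<d$.
Call a path {\em thin} if $W_r$ covers at most half of $B_R\setminus B_{R/2}$.
We have shown that there is a constant $A_0$, independent of $T$ and $L$, such that $A\ge A_0$ implies
\begin{align}
\zeta[\text{thin}](t)\ge\tfrac12\zeta(t),\qquad t\le T.
\end{align}

Suppose that $A\ge A_0$. Let $D(\gamma)\le L$, let $\gamma'$ be thin,
and let $x\in B_R\setminus B_{R/2}$ satisfy $-x\notin W_r(\gamma')$.
The set of such $x$ has $\Pi$-measure at least $cR^{-\alpha}$.
The two parts of $\gamma\bullet_x\gamma'$ are at distance greater than $r-L\ge1$,
and $x$ is the first jump larger than $L$.
By \eqref{eq: cut} and (W2), up to time $T$,
\begin{align}
\zeta\ge cR^{-\alpha}\,\zeta_L*\zeta[\text{thin}]\ge cA^{-\alpha}\,\Phi_L*\zeta.
\end{align}
Since $L$ was arbitrary, $A\le CA^\alpha$.
Thus in all cases $A\le A_0\vee C^{1/(1-\alpha)}$, whatever the value of $T$.
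\end{proof}

Taking Laplace transforms in \eqref{eq: conv}, which are finite at positive arguments by \eqref{eq: zeta},
and letting the argument decrease to zero, we also get
\begin{align}
\int_0^\infty\zeta_R(u)\,\d u\le CR^\alpha,\qquad R\ge1.
\label{eq: conf}
\end{align}

\subsection{Transience under the weighted laws}

\begin{Cor}\label{cor: trans}
Let $r,R,K\ge1$. With $\eps_K=CK^{\alpha-d}$, the following hold.
\\ \quad {\rm (i)}
$\displaystyle\int_{|x|>Kr}\Pi(\d x)\,Q_t(-x\in W_r)\le\eps_K\bar\Pi(Kr)$ for all $t$;
\\ \quad {\rm (ii)}
$Q_t(D_u\le R)\le CR^\alpha/u$ for $u<t$;
\\ \quad {\rm (iii)}
$\displaystyle\lim_{u\to\infty}\,\sup_{t>u}Q_t\big(|X_s|<R\text{ for some }s\in[u,t)\big)=0$.
\end{Cor}

\begin{proof}
Lemma \ref{lem: moments} now holds for all $t$, with a constant in place of $A$.

(i) Lemmas \ref{lem: sausage} and \ref{lem: moments}, with $J=0$ and $p=1$, give
$Q_t[|W_r\cap B_L|]\le Cr^{d-\alpha}L^\alpha$ for $L\ge r$.
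Summing over the shells $B_L\setminus B_{L/2}$ with $L=2^jKr$, $j\ge1$,
we bound the integral by $C\sum_Lr^{d-\alpha}L^{-d}\le CK^{\alpha-d}(Kr)^{-\alpha}$.

(ii) By \eqref{eq: fixed} and Theorem \ref{thm: conv},
\begin{align}
uQ_t(D_u\le R)\le\int_0^tQ_t(D_v\le R)\,\d v\le\frac{\zeta_R*\zeta(t)}{\zeta(t)}\le CR^\alpha.
\end{align}

(iii) Split $N_{R,2R}=N'+N''$ as in Lemma \ref{lem: moments},
so that $N''$ comes from the jump times $s$ with $D_s>2^{J+2}R$.
If $D_u>2^{J+3}R$, then $|X_v|>2^{J+2}R$ for some $v<u$.
If the path enters $B_R$ between $v$ and $t$, then $N''\ge1$, by \eqref{eq: enter} with $z=0$ and $r=R$.
The probability in (iii) is therefore at most $C(2^JR)^\alpha/u+C2^{-J(d-\alpha)}$.
Let $u\to\infty$ and then $J\to\infty$.
\end{proof}

\section{Disintegration with respect to the first giant jump}\label{sec: giant}

Fix $K_0\ge1$ such that $\eps_K\le1/2$ for $K\ge K_0$.
Recall $\tau_K$ and $\sP_K$ from \eqref{eq: tau} and \eqref{eq: PK}.
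Let $\cG$ be the set of finite paths with no giant jump, so that $\{X^{(u)}\in\cG\}=\{\tau_K\ge u\}$.
Set
\begin{align}
f_K(u)=P\big[w_u\bar\Pi(K(1+D_u));\ \tau_K\ge u\big].
\label{eq: f}
\end{align}
By \eqref{eq: cut} and \eqref{eq: cutQ},
\begin{align}
\sP_K(\tau_K\in\d u)=f_K(u)\,\d u,\qquad Q_t(\tau_K\in\d u)\le f_K(u)\rho_t(u)\,\d u\quad(u<t).
\label{eq: law}
\end{align}
From the definition and (W1),
\begin{align}
f_K(u)\le\bar\Pi(K)\zeta(u),\qquad f_K(u+s)\le\zeta(s)f_K(u).
\label{eq: fprop}
\end{align}

\begin{Thm}\label{thm: giant}
Let $K\ge K_0$.
\\ \quad {\rm (i)}
For all $t$, $\displaystyle\int_0^tf_K(u)\rho_t(u)\,\d u\le1+2\eps_K$.
\\ \quad {\rm (ii)}
The total mass $m_K=\int_0^\infty f_K(u)\d u$ of $\sP_K$ is at most $1+2\eps_K$.
\\ \quad {\rm (iii)}
$\displaystyle\lim_{U\to\infty}\,\sup_{t>U}Q_t(\tau_K\ge U)=0$.
\end{Thm}

\begin{proof}
(i) Let $\gamma\in\cG$, $r=1+D(\gamma)$ and $|x|>Kr$.
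Then $x$ is the first giant jump of $\gamma\bullet_x\gamma'$.
If $-x\notin W_r(\gamma')$, the two parts are at distance greater than $1$.
By \eqref{eq: cut}, (W2) and Corollary \ref{cor: trans} (i),
\begin{align}
\zeta\ge(1-\eps_K)\,f_K*\zeta.
\label{eq: renewal}
\end{align}
This is (i), since $(1-\eps_K)^{-1}\le1+2\eps_K$.

(ii) Take Laplace transforms in \eqref{eq: renewal} and let the argument decrease to zero.

(iii) Adding the inequalities \eqref{eq: exit} for $R=2,4,\ldots,2^J$, we obtain
\begin{align}
J\,1_{\{\tau_K\ge U,\ D_U>2^J\}}\le\sum_{u<U}h(X^{(u)},\Delta X_u),
\label{eq: scales}
\end{align}
where
\begin{align}
h(\gamma,x)=1_{\cG}(\gamma)\sum_{j\ge1}(1\wedge2^{-j}|x|)\,1_{\{D(\gamma)\le2^j\}}.
\end{align}
By \eqref{eq: var} we have $\Pi h\le C(1+D)^{-\alpha}1_{\cG}$, and therefore
\begin{align}
\zeta[\Pi h]\le CK^\alpha f_K.
\label{eq: hazard}
\end{align}
By \eqref{eq: cutQ} and (i), the right-hand side of \eqref{eq: scales} has $Q_t$-expectation at most $CK^\alpha$.
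With Corollary \ref{cor: trans} (ii) this gives
\begin{align}
Q_t(\tau_K\ge U)\le\frac{CK^\alpha}{J}+\frac{C2^{\alpha J}}{U},\qquad U<t.
\label{eq: tight}
\end{align}
Let $U\to\infty$ and then $J\to\infty$.
\end{proof}

\section{The ratio limit theorem}\label{sec: ratio}

\begin{Thm}\label{thm: ratio}
For each $s\in\bT$, $\zeta(t+s)/\zeta(t)\to1$ as $t\to\infty$.
\end{Thm}

We first need a rough bound in the direction opposite to \eqref{eq: zeta}.

\begin{Lem}\label{lem: rough}
There is a finite non-decreasing function $\kappa$, with $\kappa(s)=\e^{o(s)}$ as $s\to\infty$,
such that $\zeta(t)\le\kappa(s)\zeta(t+s)$ for all $s,t\in\bT$ with $t\ge1$.
\end{Lem}

\begin{proof}
Let $R^\alpha=C(s+1)\zeta^*(s+1)^2$ with $C$ large.
By \eqref{eq: large} and $\zeta\ge1$, we have $\zeta_R\ge1/2$ up to time $s+1$.
For $u\in[s,s+1)$, \eqref{eq: zeta} gives $\zeta(t)\le\zeta^*(1)\zeta(t+s-u)$.
Hence, by Theorem \ref{thm: conv},
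\begin{align}
\frac{\zeta(t)}{2\zeta^*(1)}\le\int_{[s,s+1)}\zeta_R(u)\zeta(t+s-u)\,\d u\le CR^\alpha\zeta(t+s).
\end{align}
Finally $R^\alpha=\e^{o(s)}$ by \eqref{eq: zeta}.
\end{proof}

Theorem \ref{thm: giant} says that $\zeta$ nearly solves a renewal equation.
To this equation we adapt the classical argument on extremal subsequences (\cite{EFP}, \cite{O}).

\begin{proof}[Proof of Theorem \ref{thm: ratio}]
Put $g(t)=\zeta(t+s)/\zeta(t)$, so that $1/\kappa(s)\le g(t)\le\zeta(s)$ for $t\ge1$.
Let $l$ be either the upper or the lower limit of $g$ at infinity.
Fix an integer $k\ge1$ and $0<\eps<1/4$.
The constants implied by $O(\eps)$ below may depend on $s$, $k$ and $\Gamma$, but not on $\eps$, $K$, $U$ or $t$.

By \eqref{eq: fprop} we can choose $K\ge K_0$ such that
$\eps_K\le\eps$ and $\kappa(ks)\int_{(0,ks]}f_K(u)\d u\le\eps$.
Write $p_t=f_K\rho_t$. By \eqref{eq: law} and Theorem \ref{thm: giant}, there is $U>ks$ such that
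\begin{align}
1-\eps\le\int_0^Up_t(u)\,\d u\le1+2\eps,\qquad t>U.
\label{eq: near1}
\end{align}
Since $p_t(u)g(t-u)=g(t)p_{t+s}(u)$, it follows that
\begin{align}
\int_0^Up_t(u)\,(g(t-u)-l)\,\d u=g(t)-l+O(\eps).
\end{align}
Choose $t>U+1$ such that $|g(t)-l|\le\eps$.
Take it so large that, on $[t-U,\infty)$, we have $g\le l+\eps$ in the case of the upper limit,
or $g\ge l-\eps$ in the case of the lower limit. Then
\begin{align}
\int_0^Up_t(u)\,|g(t-u)-l|\,\d u=O(\eps).
\end{align}
For $1\le j<k$ and $ks<u<U$, \eqref{eq: fprop} and Lemma \ref{lem: rough} give
$p_t(u)\le\zeta(js)\kappa(js)\,p_t(u-js)$. Therefore
\begin{align}
\int_{ks}^Up_t(u)\sum_{j=0}^{k-1}|g(t-u+js)-l|\,\d u=O(\eps).
\end{align}
By \eqref{eq: near1}, Lemma \ref{lem: rough} and the choice of $K$, we have $\int_{ks}^Up_t(u)\d u\ge1/2$.
So there is $v\ge1$ such that $g(v+js)=l+O(\eps)$ for all $0\le j<k$. Multiplying,
\begin{align}
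l^k+O(\eps)=\frac{\zeta(v+ks)}{\zeta(v)}\in\Big[\frac1{\kappa(ks)},\ \zeta(ks)\Big].
\end{align}
Let $\eps\to0+$, take $k$-th roots, and let $k\to\infty$. We obtain $l=1$.
\end{proof}

\section{Penalisation with a repulsive weight}\label{sec: penal}

\subsection{Results}

\begin{Thm}\label{thm: penal}
Assume \eqref{eq: tail}, in case {\rm (C)} or {\rm (D)}, and let $\Gamma$ be any repulsive weight.
There is a probability measure $P^\Gamma$ on $\cF_\infty$ such that, for each $s\in\bT$,
\begin{align}
\sup_{B\in\cF_s}\Big|\frac{P[\Gamma_t;B]}{P[\Gamma_t]}-P^\Gamma(B)\Big|
\ \stackrel{t\to\infty}{\longrightarrow}\ 0.
\end{align}
Moreover, for $K\ge K_0$,
\begin{align}
\sup_{B\in\cF_s}|\sP_K(B)-P^\Gamma(B)|\le CK^{\alpha-d}+Cs\zeta^*(s)K^{-\alpha}.
\label{eq: rate}
\end{align}
In particular, $P[\e^{\lambda\tau_K}\Gamma_{\tau_K};\tau_K<\infty]\to1$ as $K\to\infty$.
\end{Thm}

\begin{Thm}\label{thm: char}
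$P^\Gamma$ is the only probability measure on $\cF_\infty$ which satisfies \eqref{eq: dom}.
Equivalently, up to modification there is exactly one $(\cF_s,P)$-martingale $(M_s:s\in\bT)$ such that
\begin{align}
P[M_s]=1\qquad\text{and}\qquad0\le M_s\le\e^{\lambda s}\Gamma_s,
\end{align}
and $P^\Gamma|_{\cF_s}=M_s\cdot P|_{\cF_s}$.
\end{Thm}

The next theorem shows that $P^\Gamma$ also governs every further Feynman--Kac penalisation
with bounded support, as the measure $\sP$ of \cite{YYY} does for the free recurrent process.
It also expresses the size of the infinite polymer in terms of the partition function.

\begin{Thm}\label{thm: further}
{\rm (i)} $|X_t|\to\infty$ as $t\to\infty$, $P^\Gamma$-almost surely.
\\ \quad {\rm (ii)}
Let $v:E\to[0,\infty]$ be measurable with bounded support,
and let $\cE_t=\exp\{-\int_{[0,t)}v(X_u)\d u\}$, the integral being a Lebesgue integral. Then
\begin{align}
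\frac{\cE_t\Gamma_t\cdot P}{Z_t}\ \stackrel{t\to\infty}{\longrightarrow}\ \cE_\infty\cdot P^\Gamma
\qquad\text{in total variation on each }\cF_s.
\end{align}
\quad {\rm (iii)}
Let $\chi_t=\int_0^t\e^{\lambda u}Z_u\d u$. For all $t\in\bT$ and $R\ge1$,
\begin{align}
c\,(1\wedge\chi_tR^{-\alpha})\le P^\Gamma(D_t>R)\le C\chi_tR^{-\alpha}.
\end{align}
\end{Thm}

\begin{Cor}\label{cor: mart}
In Example \ref{ex: saw}, for distinct points $y_0=0,y_1,\ldots,y_n$,
\begin{align}
\begin{split}
&P^\Gamma(S_1=y_1,\ldots,S_n=y_n)\\
&\qquad=\e^{\lambda n}\prod_{i=1}^n\pi(y_i-y_{i-1})\cdot
P^\Gamma\big(y_n+S\text{ never visits }\{y_0,\ldots,y_{n-1}\}\big).
\end{split}
\end{align}
In Example \ref{ex: pair}, with $\tilde X$ an independent path of law $\tilde P^\Gamma=P^\Gamma$,
\begin{align}
M_s=\e^{\lambda s}\Gamma_s\,\tilde P^\Gamma\Big[\exp\Big\{-\int_0^s\d u\int_0^\infty\d u'\,
V(X_s+\tilde X_{u'}-X_u)\Big\}\Big].
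\end{align}
\end{Cor}

\begin{Rem}
By Theorem \ref{thm: further} (iii), the spatial scale at time $t$ is $\chi_t^{1/\alpha}$.
This is a form of Fisher's relation $\gamma=\alpha\nu$ between critical exponents.
The scale can differ from that of the free process.
For the weakly self-avoiding walk generated by the fractional Laplacian on $\bZ$,
with $\alpha=(1+\eps)/2$, $\eps$ small and a suitable coupling,
Slade \cite{S} proves that, as $q\to0+$,
\begin{align}
cq^{-\gamma_-}\le\int_0^\infty\e^{-qt}\zeta(t)\,\d t\le Cq^{-\gamma_+},\qquad
\gamma_\pm=1+\frac{\eps}{4\alpha}+O(\eps^2).
\end{align}
The integral is at most $\chi_t+C\e^{-qt/2}q^{-\gamma_+}$.
Taking $q=t^{-1+\delta}$ with $\delta$ small, we get $\chi_t\ge t^\gamma$ for some $\gamma>1$ and all large $t$.
\end{Rem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm: penal}]
Let $K\ge K_0$, $s<U<t$ and $B\in\cF_s$.
For $u>s$, define $f_K^B(u)$ by inserting the factor $1_B$ in \eqref{eq: f}.
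This factor is a function of $X^{(u)}$, so that $\int_s^\infty f_K^B(u)\d u\le\sP_K(B)$ by \eqref{eq: cut}.
By \eqref{eq: cutQ},
\begin{align}
Q_t(B,\ s<\tau_K<U)\le\int_s^Uf_K^B(u)\rho_t(u)\,\d u.
\end{align}
Together with \eqref{eq: law}, this gives $Q_t(B)\le\sP_K(B)+\eta$, where
\begin{align}
\eta=\int_{(0,s]}f_K(u)\,\d u+\int_0^Uf_K(u)|\rho_t(u)-1|\,\d u+Q_t(\tau_K\ge U).
\end{align}
The same bound for the complement of $B$ gives $\sP_K(B)\le Q_t(B)+\eta+m_K-1$.

As $t\to\infty$, the second term of $\eta$ tends to zero,
by Theorem \ref{thm: ratio}, Lemma \ref{lem: rough} and dominated convergence.
We then let $U\to\infty$ and use Theorem \ref{thm: giant} and \eqref{eq: fprop}. The result is
\begin{align}
\limsup_{t\to\infty}\ \sup_{B\in\cF_s}|Q_t(B)-\sP_K(B)|\le2\eps_K+s\zeta^*(s)\bar\Pi(K).
\label{eq: close}
\end{align}
The right-hand side tends to zero as $K\to\infty$.
Hence $(Q_t|_{\cF_s})$ is Cauchy in total variation, and its limit satisfies \eqref{eq: rate}.
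These limits are consistent in $s$. By Kolmogorov's extension theorem they define
a probability measure $P^\Gamma$ on $\cF_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: char}]
Letting $t\to\infty$ in \eqref{eq: fixed}, we see that $P^\Gamma$ satisfies \eqref{eq: dom}.
Let $Q$ be any probability measure which satisfies \eqref{eq: dom}. We claim that, for $h\ge0$,
\begin{align}
Q\Big[\sum_uh(X^{(u)},\Delta X_u)\Big]\le\int_0^\infty\zeta[\Pi h](u)\,\d u.
\label{eq: cutinf}
\end{align}
In case (D), apply \eqref{eq: dom} at time $u$ to the term of index $u$.
In case (C), apply it at time $t=(i+1)\delta$ to the terms with $i\delta\le u<t$.
By (W1) and \eqref{eq: cut}, these terms contribute at most
$\zeta^*(\delta)\int_{i\delta}^t\zeta[\Pi h](u)\d u$.
Sum over $i\ge0$ and let $\delta\to0+$; then $\zeta^*(\delta)\to1$ by (W0). This proves the claim.

By \eqref{eq: dom} and \eqref{eq: conf}, we have $UQ(D_U\le R)\le CR^\alpha$.
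With \eqref{eq: scales}, \eqref{eq: hazard}, \eqref{eq: cutinf} and $m_K\le2$,
this shows that $Q$ satisfies the bound \eqref{eq: tight}. Hence $Q(\tau_K<\infty)=1$.
For $B\in\cF_s$, \eqref{eq: cutinf} now yields
\begin{align}
Q(B)\le\int_{(0,s]}f_K(u)\,\d u+\int_s^\infty f_K^B(u)\,\d u\le s\zeta^*(s)\bar\Pi(K)+\sP_K(B).
\end{align}
Letting $K\to\infty$, we get $Q\le P^\Gamma$ on $\cF_s$.
Both are probability measures, so they coincide.
The second formulation follows because non-negative martingales of mean one
correspond to probability measures which are absolutely continuous on each $\cF_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: further}]
Let $\delta_R(u)$ be the supremum in Corollary \ref{cor: trans} (iii).
By Theorem \ref{thm: penal}, the $P^\Gamma$-probability that $|X_s|<R$ for some $s\ge u$
is also at most $\delta_R(u)$. This proves (i).

If $v$ vanishes outside $\{|x|<R\}$, then $Q_t(\cE_t\ne\cE_u)\le\delta_R(u)$
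and $P^\Gamma(\cE_\infty\ne\cE_u)\le\delta_R(u)$.
So (ii) follows from Theorem \ref{thm: penal} applied on $\cF_u$, by letting $u\to\infty$.

The upper bound in (iii) follows from \eqref{eq: exit}, \eqref{eq: cutinf} and \eqref{eq: var}.
For the lower bound, suppose first that $R^\alpha\ge C_1\chi_t$ with $C_1$ large.
Then \eqref{eq: large} gives $\int_0^t\zeta_R(u)\d u\ge\chi_t/2$.
Consider the paths $\gamma\bullet_x\gamma'$ in which $\gamma$ has lifetime less than $t$,
$D(\gamma)\le R$, $|x|>2K_0R$ and $-x\notin W_{2R}(\gamma')$.
The jump $x$ is the first one larger than $R$.
As in the proof of \eqref{eq: renewal}, we obtain for $T>t$
\begin{align}
Q_T(D_t>R)\ge\tfrac12\,\bar\Pi(2K_0R)\int_0^t\zeta_R(u)\rho_T(u)\,\d u.
\end{align}
Letting $T\to\infty$ gives $P^\Gamma(D_t>R)\ge c\chi_tR^{-\alpha}$.
For smaller $R\ge1$, use the monotonicity in $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: mart}]
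In both examples the density of $Q_t$ on $\cF_s$ is $\rho_t(s)\,w_s\,Q_{t-s}[\cE_{t-s}]$,
where $\cE$ is the Feynman--Kac functional of the potential created by the past.
This potential is $v(y)=\int_0^sV(X_s+y-X_u)\d u$ in Example \ref{ex: pair}.
In Example \ref{ex: saw} it is infinite on $\{S_i-S_s:i<s\}$ and zero elsewhere.
Now apply Theorems \ref{thm: ratio} and \ref{thm: further} (ii).
\end{proof}

\end{document}
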